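\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Is the Hall current of the cuprates an echo?\\
Two relaxation times from a gauge-invariant transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coleman, Schofield and Tsvelik obtained separate relaxation times for the electric and Hall currents from scattering that mixes electrons with holes, at the cost of gauge invariance. We show that this cost can be avoided. We solve, at all frequencies and magnetic fields, a transport equation that conserves charge and energy and obeys the $H$ theorem and Onsager reciprocity. Its electric current decays quickly by reversible dephasing, while its Hall current survives as an echo. It gives the multiplicative Hall conductivity exactly, for independent values of the two rates, together with Matthiessen's rule and the modified Kohler rule. We prove a sharp upper bound on the Hall angle for a general class of transport equations. Our equation attains it, and any equation that does so over a range of collision rates has the same field dependence. With thermal dephasing, a single $T^2$ collision rate gives a linear resistivity, a $T^2$ inverse Hall angle and a $T^{-4}$ magnetoresistance.
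\end{abstract}
\maketitle

\begin{quote}
{\sl ``Vox manet.''} (The voice remains.)

\hfill Ovid on Echo, {\sl Metamorphoses}, Book III
\end{quote}

\section{Introduction}

Transport in an optimally doped cuprate seems to involve two rates. The resistivity measures one that is linear in temperature~\cite{gurvitch}, and the Hall angle $\theta_H=\sigma_{xy}/\sigma_{xx}\propto\omega_c/\Gamma_H$ measures one that is quadratic~\cite{chien}:
\begin{equation}
\Gamma_{tr}\simeq\eta T,\qquad \Gamma_H=T^2/W+bn_i .
\label{rates}
\end{equation}
Here $\eta\sim2$, $n_i$ is the impurity concentration, $\omega_c=eB/m$ and $\hbar=k_B=1$. Anderson proposed that these are the decay rates of two different currents~\cite{anderson}. Coleman, Schofield and Tsvelik (CST) turned the proposal into a transport equation~\cite{cstprl,cst}. They let electron--hole superpositions of opposite charge-conjugation parity decay at a fast rate $\Gamma_f$ and a slow rate $\Gamma_s$, and found
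\begin{equation}
\sigma_{xx}=\frac{D}{\frac12(\Gamma_f+\Gamma_s)-i\omega},\qquad
\sigma_{xy}=\frac{D\,\omega_c}{(\Gamma_f-i\omega)(\Gamma_s-i\omega)},\qquad D=\frac{ne^2}{m},
\label{cstlaw}
\end{equation}
with a magnetoresistance proportional to $\theta_H^2$.

That scattering does not conserve charge. As CST point out in Appendix B of Ref.~\cite{cst}, it produces a spurious response to $\nabla\cdot{\bf A}$ and leaves the Hall angle uncertain by a factor of two. They argued that two relaxation times nevertheless require such processes, and hence a low-energy excitation that can take up charge from an electron.

This article constructs a gauge-invariant, charge-conserving transport equation that yields Eq.~(\ref{cstlaw}) exactly. It uses no mixing of electrons with holes. Instead, the current is coupled reversibly to a neutral variable that is even under time reversal. The fast rate is then a dephasing rate, the slow rate is the only collision rate, and the magnetic field partly undoes the dephasing, as in a spin echo~\cite{hahn}.

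We first review what a theory of the two times has to achieve. We then derive a general identity for the Hall angle, which shows where a second time can enter and leads to an upper bound. Next we solve a transport equation that attains the bound, and work out its temperature dependence. Like that of CST, the equation is phenomenological. The last section discusses how it can be tested and what it leaves unexplained.

\section{Review of experiment and of earlier proposals}

The two-time reading of the experiments~\cite{chien,harris,kaplan,cst} makes four demands.
\begin{enumerate}
\item[(a)] $\sigma_{xx}(\omega)$ has a single peak of width $\Gamma_{tr}$, and impurities add to the resistivity (Matthiessen's rule).
\item[(b)] $\sigma_{xy}\propto1/\Gamma_{tr}\Gamma_H$, and $\Gamma_H$ is a true decay rate, that is, a pole of $\theta_H(\omega)$.
\item[(c)] The ratio $\alpha=(\Delta\rho/\rho)/\theta_H^2$ is a constant (the modified Kohler rule). In YBCO it is of order one.
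\item[(d)] These properties survive when the two rates are varied independently.
\end{enumerate}
The last demand excludes accidental cancellations between powers of $T$. The far-infrared data on YBCO are fitted reasonably well by Eq.~(\ref{cstlaw}), and somewhat better by Anderson's form $\theta_H=\omega_c/(\Gamma_H-i\omega)$, although other fits are possible~\cite{zheleznyak}.

The main charge-conserving proposals are the following.
\begin{itemize}
\item {\sl Cold spots}~\cite{ioffe} give $\rho\propto T$ and $\theta_H\propto T^{-2}$. As their authors note, they also give $\rho\propto\Gamma_H^{1/2}$ and $\alpha\propto1/\Gamma_H$, in conflict with (a) and (c).
\item {\sl An enhanced Hall frequency} arises from singular skew scattering~\cite{kotliar} or from antiferromagnetic vertex corrections~\cite{kontani}. The latter account for much of the data, including (c) approximately. In both, the $T^2$ law combines two separate temperature dependences.
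\item {\sl Two additive conductivities}, $\sigma_{xx}=\sigma_1+\sigma_2$ with $\theta_H\sim\sigma_2$, occur in holography and hydrodynamics~\cite{blake,amoretti}. This mechanism has recently been realized over a finite temperature window~\cite{ahn}. Equation~(6) of Ref.~\cite{blake} implies $\alpha=\sigma_1^3/[\sigma_2(2\sigma_1+\sigma_2)^2]$, which grows as $T$ when $\sigma_1\propto T^{-1}$ dominates $\sigma_2\propto T^{-2}$.
\end{itemize}
Among microscopic calculations, the critical Yukawa--SYK model gives a Hall exponent of up to about $1.45$ in a crossover regime~\cite{valentinis}, and the Hubbard model gives the exponent 2 in a narrow range of parameters~\cite{zhang}. We know of no earlier charge-conserving transport equation that meets all of (a)--(d).

\section{Time reversal and the two times}
\label{general}

Consider a planar conductor with fourfold symmetry, and let $\sigma_+=\sigma_{xx}+i\sigma_{xy}$ be its response to one circular polarization. Describe the departure from equilibrium by a vector $\psi$, normalized so that $\frac12\|\psi\|^2$ is the excess free energy. We study linear transport equations of the form
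\begin{equation}
\dot\psi=-(\Gamma_s+G-iK)\psi+vE,\qquad j=(v,\psi),
\label{class}
\end{equation}
under three assumptions.
\begin{enumerate}
\item[(i)] $G$ is independent of $B$, and $e^{-Gt}$ is a contraction semigroup. Thus $\Gamma_s>0$ is a lower bound on the rate of dissipation.
\item[(ii)] The precession operator $K$ is Hermitian and proportional to $B$, so the magnetic field does no work.
\item[(iii)] Onsager--Casimir reciprocity holds~\cite{casimir}. There is a time-reversal parity $\Theta=\Theta^\dagger=\Theta^{-1}$ with $\Theta v=-v$, $\Theta G\Theta=G^\dagger$ and $\Theta K\Theta=K$.
\end{enumerate}
With $z=\Gamma_s-i\omega$, the conductivity is $\sigma_+=(v,[z+G-iK]^{-1}v)$. We write $\sigma_0(z)$ for its value at $B=0$.

A unit dc field at $B=0$ sets up the state $\ell=(\Gamma_s+G)^{-1}v$. Two times are associated with it:
\begin{equation}
\tau_{tr}=-\frac{\sigma_0'(\Gamma_s)}{\sigma_0(\Gamma_s)},\qquad
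\tau_F=\frac{\|\ell\|^2}{\sigma_0(\Gamma_s)} .
\end{equation}
The first is the mean delay of the current after an electric pulse, and equals $1/\Gamma_{tr}$ for a Drude peak. The second is a {\sl storage time}: twice the stored free energy divided by the Joule heating.

Split $\ell=\ell_o+\ell_e$ into parts that are odd and even under $\Theta$. Let $\omega_o$ and $\omega_e$ be the normalized expectation values of $K$ in these parts. In Appendix~\ref{proofs} we prove that the weak-field dc Hall angle is exactly
\begin{equation}
\theta_H=\tfrac12(\omega_o-\omega_e)\,\tau_F+\tfrac12(\omega_o+\omega_e)\,\tau_{tr},
\label{identity}
\end{equation}
where
\begin{equation}
|\tau_{tr}|\le\tau_F\le\frac1{\Gamma_s},\qquad
\frac{\|\ell_e\|^2}{\|\ell\|^2}=\frac12\Big(1-\frac{\tau_{tr}}{\tau_F}\Big).
\label{fraction}
\end{equation}

An ordinary collision operator has $G=G^\dagger$, whatever its anisotropy and scattering-in terms. It commutes with $\Theta$, so $\ell_e=0$, the two times coincide, and $\theta_H=\omega_o\tau_{tr}$. A large Hall angle then needs either a narrow optical peak, as with cold spots, or a large precession frequency, as with skew scattering. If $\sigma_0$ is exactly Drude, $v$ is an eigenvector of $G$ and $\theta_H(\omega)$ has the same width as $\sigma_{xx}(\omega)$.

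Equation~(\ref{identity}) displays the remaining possibility, $\tau_F\gg\tau_{tr}$. By Eq.~(\ref{fraction}), {\sl nearly half of the stored free energy must then reside in modes that are even under time reversal}. These modes must also precess differently from the odd ones.

How large can the effect be? Suppose that $\omega_2\le K\le\omega_1$, where $\omega_1>\omega_2$ are proportional to $B$. Then
\begin{equation}
\theta_H\le\frac{\omega_1-\omega_2}{2\Gamma_s}+\frac{\omega_1+\omega_2}{2}\,\tau_{tr}.
\label{bound}
\end{equation}
The case of equality is rigid. If it holds for an interval of $\Gamma_s$, with $G$ and $K$ fixed, then at every frequency and field
\begin{equation}
\boxed{\ \sigma_+=\sqrt{z_2/z_1}\;\sigma_0\big(\sqrt{z_1z_2}\big),\qquad z_j=\Gamma_s-i\omega-i\omega_j\ }
\label{master}
\end{equation}
with principal square roots. Both statements are proved in Appendix~\ref{proofs}. The next section shows that the bound is attained for every function $\sigma_0$ that (i)--(iii) allow.

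\section{Reversible dephasing and the solution of the transport equation}

Give each carrier, besides its kinetic momentum ${\bf p}$, an internal vector ${\bf q}$ that is even under time reversal, and a label $a$ with a fixed probability distribution. Its energy is $\epsilon=(p^2+q^2)/2m$ and its velocity is ${\bf p}/m$. Between collisions, ${\bf p}$ and ${\bf q}$ rotate into one another at a real frequency $\Omega=\Omega(\epsilon,a)$. Our transport equation is
\begin{equation}
\partial_tf+\frac{\bf p}{m}\cdot\nabla_{\bf r}f
+\big(e{\bf E}+\omega_c\,{\bf p}\times\hat{\bf z}-\Omega{\bf q}\big)\cdot\nabla_{\bf p}f
+\big(\Omega{\bf p}+\lambda\omega_c\,{\bf q}\times\hat{\bf z}\big)\cdot\nabla_{\bf q}f
=-\Gamma_s(f-\bar f).
\label{kinetic}
\end{equation}
Here $\bar f({\bf r},\epsilon)$ is the average of $f$ over $a$ and over the energy shell. The parameter $\lambda$ lets ${\bf q}$ precess, as symmetry permits. It is a constant unless stated otherwise.

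The simplest case is $\lambda=0$, $\Omega=\Omega(a)$. With ${\bf q}=m\Omega({\bf r}-{\bf R})$, the motion between collisions then follows from the Hamiltonian
\begin{equation}
H=\frac{({\bf P}-e{\bf A})^2}{2m}+\frac12m\Omega^2({\bf r}-{\bf R})^2 .
\label{spring}
\end{equation}
The carrier is tied by a spring to a heavy neutral partner at ${\bf R}$. A collision gives it a new momentum and a new partner, without changing its position or its energy.

Equation~(\ref{kinetic}) involves only ${\bf E}$ and $B$, so it is gauge invariant. Appendix~\ref{kin} shows that it conserves charge and energy locally, preserves $0\le f\le1$, and obeys the $H$ theorem and (i)--(iii). The linear response is also derived there:
\begin{equation}
\sigma_+=D\Big\langle\frac{z_2}{z_1z_2+\Omega^2}\Big\rangle,\qquad \omega_1=\omega_c,\quad\omega_2=\lambda\omega_c .
\label{solution}
\end{equation}
The brackets denote a normalized average over $a$ and over $\epsilon$, the latter with weight $\epsilon^2(-n_F')$. Setting $B=0$ gives $\sigma_0(z)=D\langle z/(z^2+\Omega^2)\rangle$, so Eq.~(\ref{solution}) is precisely Eq.~(\ref{master}). To first order in $B$,
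\begin{equation}
\theta_H(\omega)=\omega_c\left[\frac{w}{\Gamma_s-i\omega}-(1-w)\frac{\sigma_0'(z)}{\sigma_0(z)}\right],\qquad w=\frac{1-\lambda}{2}.
\label{hall}
\end{equation}
For $w\omega_c>0$ and $\omega=0$ this is the case of equality in Eq.~(\ref{bound}). The first term does not depend on the distribution of $\Omega$. It therefore survives changes in the mechanism that sets the resistivity, as (d) requires.

Several ingredients here are familiar. At $B=0$, restarting oscillators at random times is Zwanzig's model of diffusion in liquids~\cite{zwanzig}, and the shift $\omega\to\omega+i\Gamma_s$ underlies dynamic percolation and transient localization~\cite{druger,ciuchi}. For a single $\Omega$, Eq.~(\ref{solution}) has the form found for a pinned density wave with phase relaxation~\cite{fukuyama,delacretaz,amoretti}. For $\lambda=\Gamma_s=0$, Eq.~(\ref{hall}) is Becquerel's formula for the Faraday effect~\cite{becquerel}. The two transport times appear when these ingredients are combined with a {\sl continuum} of frequencies extending through $\Omega=0$.

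Take $\Omega=\Omega(a)$ to have the Lorentzian density $\gamma/\pi(\Omega^2+\gamma^2)$. Then $\sigma_0=D/(z+\gamma)$ is an exact Drude peak of width
\begin{equation}
\Gamma_{tr}=\gamma+\Gamma_s ,
\end{equation}
and Matthiessen's rule is exact. At all frequencies and fields,
\begin{equation}
\frac{D}{\sigma_+}=z_1+\gamma\sqrt{z_1/z_2}.
\label{lorentz}
\end{equation}
Since $\sqrt{z_1/z_2}=1-iw\omega_c/z+w(1-\frac32w)\omega_c^2/z^2+O(B^3)$, the weak-field Hall angle and dc magnetoresistance are
\begin{equation}
\theta_H(\omega)=\frac{w\,\omega_c}{\Gamma_s-i\omega}+\frac{(1-w)\,\omega_c}{\Gamma_{tr}-i\omega},\qquad
\frac{\Delta\rho}{\rho}=w\Big(1-\frac{3w}{2}\Big)\frac{\gamma}{\Gamma_{tr}}\frac{\omega_c^2}{\Gamma_s^2}.
\label{twotimes}
\end{equation}
A fraction $w$ of the Hall spectral weight relaxes at the rate $\Gamma_H=\Gamma_s$, although the zero-field conductivity has no pole there. For $w\neq0$ and $\Gamma_s\ll\gamma$,
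\begin{equation}
\sigma_{xy}=\frac{wD\omega_c}{\Gamma_{tr}\Gamma_s},\qquad \alpha=\frac1w-\frac32 .
\label{alpha}
\end{equation}
The rates $\gamma$ and $\Gamma_s$ are independent, so (a)--(d) all hold. The magnetoresistance is positive for $0<w<\frac23$. The springs of Eq.~(\ref{spring}) have $w=\frac12$, the same division of spectral weight as in CST, and $\alpha=\frac12$. The choice $w=\frac25$ gives the CST value $\alpha=1$. The choice $w=1$ gives Anderson's Hall angle exactly, but with a negative magnetoresistance. Appendix~\ref{fs} extends the case $w=\frac12$ to a general Fermi surface, where $\alpha\ge\frac12$.

To recover Eq.~(\ref{cstlaw}) itself, set $\gamma=\frac12(\Gamma_f-\Gamma_s)$ and let $\lambda$ be the bounded function
\begin{equation}
\lambda(\Omega)=-1+\frac{2(\Omega^2+\gamma^2)}{\gamma\Omega}\Big[\arctan\frac\Omega\gamma-\arctan\frac\Omega{2\gamma}\Big].
\label{lam}
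\end{equation}
Equation~(\ref{solution}) remains valid, and its term linear in $B$ gives
\begin{equation}
\frac{\sigma_{xy}}{D\omega_c}=\Big\langle\frac{z^2-\lambda\Omega^2}{(z^2+\Omega^2)^2}\Big\rangle
=\frac1{z(z+\gamma)}-\Big\langle\frac{(1+\lambda)\Omega^2}{(z^2+\Omega^2)^2}\Big\rangle .
\label{first}
\end{equation}
For any $c>0$, integration by parts gives
\begin{equation}
\int_{-\infty}^\infty\frac{d\Omega}{\pi}\,\frac{2\Omega\arctan(\Omega/c)}{(z^2+\Omega^2)^2}
=\int_{-\infty}^\infty\frac{d\Omega}{\pi}\,\frac{c}{(\Omega^2+c^2)(z^2+\Omega^2)}=\frac1{z(z+c)} .
\end{equation}
By Eq.~(\ref{lam}), the last average in Eq.~(\ref{first}) is this integral at $c=\gamma$ minus its value at $c=2\gamma$. Hence $\sigma_{xy}=D\omega_c/z(z+2\gamma)$, while $\sigma_{xx}=D/(z+\gamma)$. These are the CST expressions, at all frequencies and for any $\Gamma_f>\Gamma_s$.

The mechanism is clearest in the time domain. An electric pulse at $t=0$ starts an oscillation with $p\propto\cos\Omega t$ and $q\propto\sin\Omega t$. The total current dephases in a time $1/\gamma$, but the free energy remains stored for a time $1/\Gamma_s$. If the magnetic field acts at time $t_1$, the transverse momentum at time $t$ is proportional to
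\[
\cos\Omega(t-t_1)\cos\Omega t_1-\lambda\sin\Omega(t-t_1)\sin\Omega t_1 .
\]
For constant $\lambda$, summing over $t_1$ gives
\begin{equation}
\sigma_{xy}(t)=D\omega_ce^{-\Gamma_st}\int_0^tdt_1\,\big[(1-w)\langle\cos\Omega t\rangle+w\langle\cos\Omega(t-2t_1)\rangle\big].
\label{echo}
\end{equation}
The second term is an echo: all frequencies are back in phase when $t=2t_1$. The window of $t_1$ that contributes has a width of order $1/\gamma$, and the echo lasts for a time $1/\Gamma_s$. This is why the two times multiply.

The Lorentzian is a convenience. Suppose $\Omega$ has density $\gamma^{-1}\phi(\Omega/\gamma)$, where $\phi$ is bounded, and is continuous and positive at the origin. Appendix~\ref{thermal} shows that as $\Gamma_s/\gamma\to0$ at fixed $\omega/\Gamma_s$ and $\omega_c/\Gamma_s$,
\begin{equation}
\sigma_+\simeq\frac{D}{\Gamma_{tr}}\sqrt{z_2/z_1},\qquad \Gamma_{tr}=\frac{\gamma}{\pi\phi(0)},
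\label{scaling}
\end{equation}
and that the Taylor coefficients in $B$ converge too. Equation~(\ref{alpha}) thus holds for every such distribution.

We could now put $\gamma\propto T$ by hand, as CST did for $\Gamma_f$. But the thermal width of the Fermi function can supply this dependence. Take
\begin{equation}
\Omega=\kappa\,(\epsilon-\mu),
\label{thermalomega}
\end{equation}
with a dimensionless constant $\kappa>0$. For $T\ll\mu$, Appendix~\ref{thermal} gives
\begin{equation}
\sigma_0(z)=\frac{D}{2\pi\kappa T}\,\Psi'\Big(\frac12+\frac{z}{2\pi\kappa T}\Big),\qquad
D\rho=\frac{4\kappa}{\pi}T+\frac{56\zeta(3)}{\pi^4}\Gamma_s+\dots,
\label{trigamma}
\end{equation}
where $\Psi$ is the digamma function and the expansion is for $\Gamma_s\ll\kappa T$. To leading order the optical conductivity obeys $\omega/T$ scaling, and the resistivity is linear with $\eta=4\kappa/\pi$. Impurities add a constant to it. With the {\sl single} collision rate $\Gamma_s=T^2/W+bn_i$ we obtain both of the laws (\ref{rates}). In a clean sample and a weak field,
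\begin{equation}
\rho\propto T,\qquad \theta_H\propto B/T^2,\qquad \Delta\rho/\rho\propto B^2/T^4,
\end{equation}
and these laws become exact as $T\to0$.

A thermopower requires particle--hole asymmetry. Suppose the zero of $\Omega$ is displaced to $\epsilon=\mu+x_0T$, where $x_0$ is a further constant. The electrical results are unchanged apart from the prefactors in the resistivity. The Seebeck coefficient becomes
\begin{equation}
eS\simeq x_0-c_0\,\Gamma_s/\kappa T ,
\label{seebeck}
\end{equation}
where the constant $c_0$ has the sign of $x_0$ (Appendix~\ref{thermal}). For $\Gamma_s=T^2/W$ and $x_0>0$, this has the observed form of a constant minus a term linear in $T$~\cite{obertelli}. Table~\ref{tab} collects the results, including the thermoelectric conductivity $\beta$ defined by ${\bf j}=\sigma{\bf E}+\beta\nabla T$.

\begin{table}[h]
\caption{Leading behavior for $\Gamma_{tr}\propto T\gg\Gamma_s\propto T^2$. The last two columns, including the query, are taken from Table I of Ref.~\cite{cst}. The last two rows assume $x_0\ne0$.}
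\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Coefficient & This work & $T$ dependence & CST & Experiment\\ \hline
$\sigma_{xx}$ & $D/\Gamma_{tr}$ & $T^{-1}$ & $T^{-1}$ & $T^{-1}$\\
$\sigma_{xy}$ & $wD\omega_c/\Gamma_{tr}\Gamma_s$ & $T^{-3}$ & $T^{-3}$ & $T^{-3}$\\
$\Delta\sigma_{xx}$ & $-w(1-w/2)D\omega_c^2/\Gamma_{tr}\Gamma_s^2$ & $T^{-5}$ & $T^{-5}$ & $T^{-5}$\\
$\beta_{xx}$ & $-x_0\sigma_{xx}/e$ & $T^{-1}$ & $T^{-1}$ & $T^{-1}$\\
$\beta_{xy}$ & $-x_0\sigma_{xy}/e$ & $T^{-3}$ & $T^{-2}$ & $T^{-3}$(?)\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Microscopic implications}

The symmetry argument of CST classifies the electron and hole states at a Fermi surface, and the neutral variable ${\bf q}$ lies outside that classification. Our solution shows that even the full frequency dependence (\ref{cstlaw}) would not establish that the quasiparticles are charge-conjugation eigenstates. It would be equally consistent with a soft polarization, such as the displacement of a charge from a neutral partner, whose frequencies extend down to zero.

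The echo interpretation can be tested in three ways.
\begin{itemize}
\item After an electric pulse in a weak magnetic field, the transverse current has a tail $e^{-\Gamma_st}$ that is absent from the zero-field longitudinal current.
\item In the isotropic model, Eq.~(\ref{alpha}) ties the slow fraction of the optical Hall weight to a dc measurement: $w=1/(\alpha+\frac32)$.
\item For $w=\frac12$, Eq.~(\ref{scaling}) gives $(\rho_{xx}-i\rho_{yx})^2=\rho(0)^2(1-i\omega_c/\Gamma_s)$. Its real part extends the modified Kohler rule to any fixed $\omega_c/\Gamma_s$, with no free parameter:
\begin{equation}
\rho_{xx}^2(B)=\rho^2(0)+\rho_{yx}^2(B).
\end{equation}
\end{itemize}

Several difficulties remain.
\begin{enumerate}
\item We have not derived ${\bf q}$, or the $T^2$ law for $\Gamma_s$, from a model of the copper-oxide plane. The energy dependence (\ref{thermalomega}) and the offset $x_0T$ are assumptions. They respect the conservation laws but do not follow from Eq.~(\ref{spring}).
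\item For $w=\frac12$ the magnetoresistance grows as $\sqrt B$ in strong fields. The linear magnetoresistance of Refs.~\cite{giraldo,ayres} is not explained. Neither is the enhanced Hall frequency reported in Bi-2212~\cite{jenkins}.
\item With thermal dephasing the current flows in an energy window narrower than $T$, so the electronic Lorenz ratio is of order $\Gamma_s/T$. We claim no agreement with measured thermal conductivities.
\end{enumerate}

These difficulties concern the application to the cuprates. They do not affect the result that two independent, multiplying relaxation times are compatible with gauge invariance, charge conservation, reciprocity and the second law. In any equation of the form (\ref{class}), the Hall angle measures the delay time of the current and the storage time of the free energy. The two differ exactly when modes that are even under time reversal are excited.

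\appendix

\section{The Hall-angle identity, the bound and its rigidity}
\label{proofs}

We take $K$ to be bounded. The derivation of Eq.~(\ref{identity}) also applies to unbounded $K$ whenever the first-order expansion in $B$ is valid.

{\sl The identity.} Let $R=(\Gamma_s+G)^{-1}$ and $\sigma=\sigma_0(\Gamma_s)=(v,Rv)$. By (iii), $R^\dagger=\Theta R\Theta$. Hence $\sigma$ is real and $R^\dagger v=-\Theta\ell=\ell_o-\ell_e$. Expand the resolvent to first order in $K$ and in $z-\Gamma_s$. Because $K$ commutes with $\Theta$, there are no cross terms between $\ell_o$ and $\ell_e$, and
\begin{align}
\sigma_{xy}&=(R^\dagger v,KRv)=(\ell_o,K\ell_o)-(\ell_e,K\ell_e),\label{a1}\\
\sigma\tau_{tr}&=(R^\dagger v,Rv)=\|\ell_o\|^2-\|\ell_e\|^2 .\label{a2}
\end{align}
Equation~(\ref{a2}) is the familiar circuit relation between reactance and the difference of magnetic and electric energies. By definition, $\sigma\tau_F=\|\ell_o\|^2+\|\ell_e\|^2$. Therefore
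\[
\|\ell_o\|^2=\tfrac12\sigma(\tau_F+\tau_{tr}),\qquad \|\ell_e\|^2=\tfrac12\sigma(\tau_F-\tau_{tr}).
\]
Substitution in Eq.~(\ref{a1}) gives Eq.~(\ref{identity}). From $v=(\Gamma_s+G)\ell$ and (i),
\begin{equation}
\sigma=\Gamma_s\|\ell\|^2+{\rm Re}\,(\ell,G\ell)\ge\Gamma_s\|\ell\|^2 ,
\label{a3}
\end{equation}
which completes the proof of Eq.~(\ref{fraction}).

{\sl The bound.} If $\omega_2\le K\le\omega_1$, Eq.~(\ref{a1}) gives
\begin{equation}
\sigma_{xy}\le\omega_1\|\ell_o\|^2-\omega_2\|\ell_e\|^2
=\tfrac12\sigma\big[(\omega_1-\omega_2)\tau_F+(\omega_1+\omega_2)\tau_{tr}\big].
\label{a4}
\end{equation}
With $\tau_F\le1/\Gamma_s$, this proves Eq.~(\ref{bound}).

{\sl Sharpness.} The function $(v,e^{-G|t|}v)$ is real by (iii) and positive definite by (i). By Bochner's theorem it equals $\|v\|^2\langle\cos\Omega t\rangle$ for some probability distribution of $\Omega$. Every allowed $\sigma_0$ therefore has the form $\|v\|^2\langle z/(z^2+\Omega^2)\rangle$. The operators (\ref{matrices}) below, with this distribution and any $\omega_1>\omega_2$, reproduce $\sigma_0$ and attain the bound.

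{\sl Rigidity.} Suppose equality holds at $\Gamma_s=\Gamma$. Equations~(\ref{a3}) and (\ref{a4}) then force
\begin{equation}
K\ell_o=\omega_1\ell_o,\qquad K\ell_e=\omega_2\ell_e,\qquad {\rm Re}\,(\ell,G\ell)=0 .
\end{equation}
The Hermitian form $Q(\chi,\chi')=(\chi,G\chi')+(G\chi,\chi')$ is nonnegative on the domain of $G$, and $Q(\ell,\ell)=0$. By the Cauchy--Schwarz inequality, $Q(\ell,\chi)=0$ for every $\chi$ in that domain. Thus $\ell$ lies in the domain of $G^\dagger$, with $G^\dagger\ell=-G\ell$. By (iii), $\Theta\ell$ lies in the domain of $G$, with $G\Theta\ell=-\Theta G\ell$. It follows that $G\ell_o$ is even and $G\ell_e$ is odd. Separating $(\Gamma+G)\ell=v$ by parity,
\begin{equation}
G\ell_o=-\Gamma\ell_e,\qquad G\ell_e=v-\Gamma\ell_o .
\end{equation}

Take $B$ small enough that $\delta=\frac12(\omega_1-\omega_2)<\Gamma$, and choose
\[
z=\tfrac i2(\omega_1+\omega_2)+\sqrt{\Gamma^2-\delta^2}.
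\]
Then ${\rm Re}\,z>0$ and $z_1z_2=\Gamma^2$. The vector $\psi=(\Gamma/z_1)\ell_o+\ell_e$ satisfies
\begin{equation}
(z+G-iK)\psi=v+(z_2-\Gamma^2/z_1)\,\ell_e=v .
\end{equation}
Hence $\sigma_+=(v,\psi)=(\Gamma/z_1)\sigma_0(\Gamma)$, which is Eq.~(\ref{master}) at this $z$. As $\Gamma$ runs over an interval, $z$ traces a segment. Both sides of Eq.~(\ref{master}) are analytic for ${\rm Re}\,z>0$, so they agree throughout that half-plane. Both are also real-analytic in $B$, so they agree for all $B$.

\section{Conservation laws and linear response}
\label{kin}

The flow on the left of Eq.~(\ref{kinetic}) has zero divergence in $({\bf r},{\bf p},{\bf q})$, even when $\Omega$ and $\lambda$ depend on $\epsilon$. Indeed
\[
\nabla_{\bf p}\cdot(-\Omega{\bf q})+\nabla_{\bf q}\cdot(\Omega{\bf p})=m^{-1}\partial_\epsilon\Omega\,(-{\bf p}\cdot{\bf q}+{\bf q}\cdot{\bf p})=0,
\]
and the magnetic terms are rotations within an energy shell. Along the flow, $\dot\epsilon=e{\bf E}\cdot{\bf p}/m$. The collision term integrates to zero against any function of $\epsilon$. Integrating Eq.~(\ref{kinetic}) over ${\bf p}$, ${\bf q}$ and $a$, with weights $e$ and $\epsilon$, therefore gives
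\begin{equation}
e\,\partial_tn+\nabla\cdot{\bf j}=0,\qquad \partial_tu+\nabla\cdot{\bf j}_u={\bf j}\cdot{\bf E},
\end{equation}
where $u$ and ${\bf j}_u$ are the energy density and current. These hold for arbitrary space- and time-dependent fields.

Along a trajectory, $f$ is a convex combination of its initial value and earlier values of $\bar f$, so $0\le f\le1$ is preserved. For the concave entropy $s(f)=-f\ln f-(1-f)\ln(1-f)$, the local entropy production is
\[
-\Gamma_s\int[s'(f)-s'(\bar f)](f-\bar f)\ge0 .
\]
The flow is reversed by $({\bf p},{\bf q},B)\to(-{\bf p},{\bf q},-B)$. At ${\bf E}=0$ the Fermi function $n_F(\epsilon)$ is stationary for every $B$.

For a uniform electric field, put $f=n_F-n_F'\,({\bf U}\cdot{\bf p}+{\bf V}\cdot{\bf q})$, where ${\bf U}$ and ${\bf V}$ depend on $\epsilon$, $a$ and $t$. Then $\bar f=n_F$. To first order in ${\bf E}$, the coefficients of ${\bf p}$ and ${\bf q}$ in Eq.~(\ref{kinetic}) give the closed pair
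\begin{equation}
(\partial_t+\Gamma_s){\bf U}+\omega_c\,\hat{\bf z}\times{\bf U}+\Omega{\bf V}=\frac{e{\bf E}}m,\qquad
(\partial_t+\Gamma_s){\bf V}+\lambda\omega_c\,\hat{\bf z}\times{\bf V}-\Omega{\bf U}=0 .
\end{equation}
For the components $U=U_x-iU_y$, and likewise $V$ and $E$, these read
\[
z_1U+\Omega V=eE/m,\qquad z_2V=\Omega U .
\]
Thus $U=(eE/m)\,z_2/(z_1z_2+\Omega^2)$.

The shell average of $p_x^2$ is $m\epsilon/2$, and the density of states $N(\epsilon)$ is proportional to $\epsilon$. Integration by parts gives $\int d\epsilon\,\frac12\epsilon N(-n_F')=n$. Hence $j=ne\langle U\rangle$, which proves Eq.~(\ref{solution}).

With $\psi=\sqrt{nm}\,(U,V)$ and $v=(e\sqrt{n/m},0)$, and with the inner product defined by $\langle\cdots\rangle$, these equations have the form (\ref{class}), where
\begin{equation}
G=\begin{pmatrix}0&\Omega\\-\Omega&0\end{pmatrix},\qquad
K=\begin{pmatrix}\omega_1&0\\0&\omega_2\end{pmatrix},\qquad
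\Theta=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\label{matrices}
\end{equation}
Assumptions (i)--(iii) follow by inspection.

\section{The limit of fast dephasing and the thermal averages}
\label{thermal}

Let $r=\sqrt{z_1z_2}/\Gamma_s$. The substitution $\Omega=\Gamma_s\xi$ gives
\begin{equation}
\frac{\gamma}{D}\,\sigma_0(\Gamma_sr)=\int_{-\infty}^\infty d\xi\;\phi\Big(\frac{\Gamma_s\xi}{\gamma}\Big)\frac{r}{r^2+\xi^2}\;\longrightarrow\;\pi\phi(0).
\label{c1}
\end{equation}
By dominated convergence, the limit is uniform for $r$ in compact subsets of ${\rm Re}\,r>0$. This proves Eq.~(\ref{scaling}). The convergence is also uniform for complex $\omega_c/\Gamma_s$ in a small disc, so Cauchy's formula gives convergence of the Taylor coefficients in $B$.

Now let $x=(\epsilon-\mu)/T$ and $\Omega=\kappa T(x-x_0)$. The density of $x$ is proportional to $(1+xT/\mu)^2\varphi(x)$ on $x>-\mu/T$, where $\varphi(x)=1/[4\cosh^2(x/2)]$. As $T/\mu\to0$, this density and its derivative converge uniformly to $\varphi$ and $\varphi'$, with uniformly exponential tails. We may therefore use $\varphi$ in the limits below. Equation~(\ref{c1}) gives $\Gamma_{tr}=\kappa T/\pi\varphi(x_0)$.

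For $x_0=0$, the correction linear in $T/\mu$ vanishes by parity. Using $\int dx\,\varphi(x)\cos xt=\pi t/\sinh\pi t$,
\begin{equation}
\sigma_0(z)=D\int_0^\infty dt\,e^{-zt}\frac{\pi\kappa Tt}{\sinh\pi\kappa Tt}
=\sum_{k=0}^\infty\frac{2\pi\kappa TD}{[z+(2k+1)\pi\kappa T]^2}.
\end{equation}
This is Eq.~(\ref{trigamma}). Its expansion follows from $\Psi'(\frac12)=\pi^2/2$ and $\Psi''(\frac12)=-14\zeta(3)$.

A temperature gradient replaces $e{\bf E}$ by $e{\bf E}-x\nabla T$ in Appendix~\ref{kin}, with ${\bf E}$ the electrochemical field. Define
\[
L_k=D\Big\langle\frac{x^kz_2}{z_1z_2+\Omega^2}\Big\rangle,\qquad y=\frac{\sqrt{z_1z_2}}{\kappa T}.
\]
Then $\sigma_+=L_0$, $\beta_+=-L_1/e$ and $eS_+=L_1/L_0$, and
\begin{equation}
\frac{L_1}{L_0}-x_0=-\,\frac{\displaystyle\int_0^\infty dt\,\frac{t\,[\varphi(x_0-t)-\varphi(x_0+t)]}{y^2+t^2}}{\displaystyle\int_{-\infty}^\infty dt\,\frac{\varphi(x_0+t)}{y^2+t^2}} .
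\end{equation}
As $y\to0$, the denominator is asymptotic to $\pi\varphi(x_0)/y$ by Eq.~(\ref{c1}), and the numerator converges by dominated convergence. Hence
\begin{equation}
eS_+=x_0-[c_0+o(1)]\,y,\qquad
c_0=\frac1{\pi\varphi(x_0)}\int_0^\infty\frac{dt}{t}\,[\varphi(x_0-t)-\varphi(x_0+t)] .
\end{equation}
Since $\varphi$ decreases with $|x|$, $c_0$ has the sign of $x_0$. This proves Eq.~(\ref{seebeck}). It also gives $\beta_+\simeq-x_0\sigma_+/e$, uniformly in the same disc of $\omega_c/\Gamma_s$, and hence the last two rows of Table~\ref{tab}. In the same way, the dc Lorenz ratio at $B=0$ is $e^{-2}[L_2/L_0-(L_1/L_0)^2]\simeq y/\pi e^2\varphi(x_0)$.

\section{A general Fermi surface}
\label{fs}

At the linear level, the construction extends to any smooth closed Fermi surface with fourfold symmetry. Write $\delta f=-n_F'\,g$. Couple the inversion-odd part of $g$ to a neutral amplitude $h$:
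\begin{equation}
\big[\partial_t+\Gamma_s+e({\bf v}\times{\bf B})\cdot\nabla_{\bf p}\big]g+\Omega h=e{\bf E}\cdot{\bf v},\qquad
(\partial_t+\Gamma_s)h=\Omega g .
\end{equation}
The inversion-even part of $g$, which contains the density, is not coupled to $h$ and obeys the usual Boltzmann equation. The continuity equation is therefore unchanged.

Expand the circular component of ${\bf v}$ in harmonics of the cyclotron orbit, with frequencies $\nu_k\propto B$ and Drude weights $D_k\ge0$. Each harmonic obeys Eqs.~(\ref{class}) and (\ref{matrices}) with $\omega_1=\nu_k$ and $\omega_2=0$. For the Lorentzian distribution,
\begin{equation}
\sigma_+=\sum_k\frac{D_k}{z-i\nu_k+\gamma\sqrt{1-i\nu_k/z}} .
\end{equation}
Let a bar denote the average with weights $D_k$, and assume $\bar\nu\ne0$. The Hall angle is that of Eq.~(\ref{twotimes}), with $w=\frac12$ and $\omega_c$ replaced by $\bar\nu$. For $\Gamma_s\ll\gamma$ the dc conductivity is proportional to
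\[
1+\frac{i\bar\nu}{2\Gamma_s}-\frac{3\,\overline{\nu^2}}{8\Gamma_s^2}+\dots,
\]
so that
\begin{equation}
\alpha=\frac{3\,\overline{\nu^2}}{2\,\bar\nu^{\,2}}-1\ \ge\ \frac12 .
\end{equation}
This ratio depends only on the band structure, so (a)--(d) again hold.

\end{document}
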